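# Exact solution for the magnetic field induced current branches of weakly coupled superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the sequential tunneling model for the electric field domains of a doped superlattice with sharp Landau levels. The solution holds for any number of wells and for a tunneling rate with any number of cyclotron resonances. At low temperature a domain state is stable when the bias increases with the potential drop at the domain wall, and unstable when it decreases. Filling a Landau level at the wall can produce an extra stable branch even if the tunneling rate does not depend on the magnetic field. We obtain both edges of each field window in which this happens and show that the number of extra branches per period can be arbitrarily large. Spin splitting opens a window at twice the field of the highest spin-degenerate one.

---

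A weakly coupled doped superlattice under dc bias splits into a low field and a high field domain. The current is limited by nonresonant tunneling at the charged wall between them, and each position of the wall gives one branch of a sawtooth I–V curve [1,2]. A magnetic field $B$ along the current adds further structure. Schmidt *et al.* observed a tunable number of extra resonances and attributed them to inter-Landau-level tunneling at the wall [3]. Aguado and Platero integrated a selfconsistent model of 15 wells numerically and found one extra stable branch per period between 8 and 12.5 T [4]. They associated it with a change of the highest occupied level at the wall, and left spin splitting open.

In this Letter we treat the problem analytically in the limit of sharp Landau levels. We find the current of the domain states in closed form, decide their stability, and derive a necessary and sufficient condition for an extra branch.

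The analytical results known to us concern $B=0$. For a model without backward tunneling, Wacker *et al.* proved that a state is stable if no barrier has negative differential mobility, and deduced a doping criterion for static domains [5]. Pinning at fixed current was analyzed in Ref. [6]. The extra branches found below do have a barrier with negative differential mobility, so the stability theorem of Ref. [5] does not decide them. Their origin is the oscillating quantum capacitance of a two dimensional electron gas, which is well known in equilibrium [7]. Related structure periodic in $1/B$ occurs in double barriers [8], and spin-split domains in magnetic wells have been studied numerically [9].

The model is as follows. The wells are labeled $i=1,\dots,N$. Barrier $i=0,\dots,N$ lies between wells $i$ and $i+1$, and the potential energy drops by $\phi_i$ over the corresponding period, of length $l$. We divide sheet densities by $D_0=m^*/\pi\hbar^2$, so that $x_i=n_i/D_0$ and the doping $x_D=N_D/D_0$ are energies. The contacts are held at $x_0=x_{N+1}=x_D$. With $\kappa=\varepsilon/(e^2lD_0)$ and currents divided by $eD_0$, the Poisson equation, Ampère's law and the bias condition are

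$$
x_i=x_D+\kappa(\phi_i-\phi_{i-1}),\qquad \kappa\dot\phi_i+J_i=J(t),\qquad \sum_{i=0}^N\phi_i=eV. \tag{1}
$$

Each well is in local equilibrium with chemical potential $\mu_i$. Evaluating the Fermi factors of the tunneling Hamiltonian current at the center of each emitting level gives

$$
J_i=v(\phi_i)(x_i-y_i),\qquad x_i=\mathcal N(\mu_i),\qquad y_i=\mathcal N(\mu_{i+1}-\phi_i), \tag{2}
$$

$$
\mathcal N(\mu)=\sum_{p\ge0}\frac{X_{p+1}-X_p}{1+e^{(E_p-\mu)/\theta}},\qquad \theta=k_BT. \tag{3}
$$

Here $y_i$ describes backward tunneling, $0=E_0<E_1<\dots$ are the levels, and $X_p$ is the density that fills the lowest $p$ of them. For spin-degenerate levels, $E_p=X_p=p\Omega$ with $\Omega=\hbar\omega_c$. With the zero field form of $\mathcal N$, Eq. (2) is the standard sequential tunneling current, Eq. (5) of Ref. [10]. At $T=0$, $\mathcal N$ denotes the limiting staircase, vertical segments included.

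The rate $v$ is smooth and positive. We assume $v'>0$ between its last minimum $\phi_v$ and the resonance $\phi_r$ with the second subband, and $v(\phi_r)\ge v(0)$. Below $\phi_v$ it is arbitrary and may contain cyclotron resonances. We take $0<x_D<X_1$. Let $q$ be defined by $X_q\le x_D+\kappa\phi_r<X_{q+1}$. Then $E_*=E_q$ is the highest level that can be occupied when all drops lie in $[0,\phi_r]$, and we assume $E_*<\phi_v$.

A *domain state* with its wall at barrier $m$, $2\le m\le N-1$, is a stationary solution at $T=0$ with $J>0$ such that:

1. for $i<m$ there is backward tunneling and the lowest level is partly filled, $y_i>0$ and $x_i<X_1$;
2. $y_m=0$, and the wall drop $\phi\equiv\phi_m$ is less than $\phi_r$;
3. $\phi_v<\phi_i<\phi_r$ for $i>m$.

For $\phi\ge0$, let $(\psi,Q)$ be the unique intersection of a falling line with the staircase,

$$
Q=x_D+\kappa(\phi-\psi),\qquad Q\in\mathcal N(\psi). \tag{4}
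$$

As $\phi$ grows, ramps and plateaus alternate:

$$
\begin{aligned}
\text{ramp:}&\quad \psi=E_p,\quad Q=x_D+\kappa(\phi-E_p),\\
\text{plateau:}&\quad Q=X_p,\quad \psi=\phi-(X_p-x_D)/\kappa .
\end{aligned} \tag{5}
$$

Plateau $p\ge1$ starts at $s_p=E_{p-1}+(X_p-x_D)/\kappa$ and has length $E_p-E_{p-1}$.

**Theorem 1.** *Every domain state has $\phi\ge0$, $\phi_0=\dots=\phi_{m-2}=0$, and*

$$
\phi_{m-1}=\psi(\phi),\qquad x_m=Q(\phi),\qquad J=W(\phi)\equiv v(\phi)Q(\phi). \tag{6}
$$

*For $E_*<\phi<\phi_r$, a domain state exists if and only if*

$$
x_D+\kappa\psi<X_1, \tag{7a}
$$

$$
W<\min\{v(0)x_D,\;v(\psi)(x_D+\kappa\psi)\}, \tag{7b}
$$

$$
W>v(\phi_v)\,[x_D+\kappa(\phi_v-\phi)]. \tag{7c}
$$

*Its field profile is then unique. We call these values of $\phi$ admissible.*

*Proof.* For $i<m$, $J>0$ implies $0<y_i<x_i<X_1$. Both densities lie on the first vertical segment, so $\mu_i=0$ and $\mu_{i+1}=\phi_i$. Hence $\phi_i=0$ for $i\le m-2$, and $\phi_{m-1}=\mu_m$. From $y_m=0$ and $x_{m+1}>0$ we get $\phi\ge\mu_{m+1}\ge0$. The Poisson equation of well $m$ is now Eq. (4), and Eq. (6) follows. The densities before the wall are $x_D$, except for $x_{m-1}=x_D+\kappa\psi$. Since $y_i=x_i-J/v(\phi_i)$, condition 1 is equivalent to (7a) and (7b), whatever the value of $\phi$.

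Now let $\phi>E_*$. For $i\ge m$ we have $\mu_{i+1}\le E_*<\phi_i$, so $y_i=0$. The remaining equations are

$$
v(\phi_i)\,[x_D+\kappa(\phi_i-\phi_{i-1})]=J,\qquad i>m. \tag{8}
$$

On $[\phi_v,\phi_r]$ the left side increases strictly with $\phi_i$ wherever it is positive. At $\phi_r$ it exceeds $v(0)x_D>J$. An interior root therefore exists exactly when the left side at $\phi_v$ is less than $J$, and it is unique.

For $i=m+1$ this is (7c). For larger $i$ it follows from $\phi_{i-1}>\phi_v$ and $J>v(\phi_v)x_D$. The last inequality comes from (7c) if $\phi\le\phi_v$, and from Eq. (6) with $Q\ge x_D$ otherwise. ∎

On a plateau the wall well is incompressible. Its density is locked at $2peB/h$ for spin-degenerate levels, and the preceding barrier must follow any increase of $\phi$.

Let primes denote derivatives with respect to the wall drop, except that $v'$ is always the derivative of $v$ with respect to its argument. Put $\beta=\psi'$, which is 0 on ramps and 1 on plateaus. For $i>m$ put $\sigma_i=v'(\phi_i)x_i>0$ and $a_i=\kappa v(\phi_i)$. Then

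$$
\begin{gathered}
W'=v'Q+\kappa v\,(1-\beta),\qquad eV'=1+\beta+\sum_{i>m}\phi_i',\\
(\sigma_i+a_i)\phi_i'=W'+a_i\phi_{i-1}',\qquad \phi_m'=1 .
\end{gathered} \tag{9}
$$

We decide stability at $T>0$, where the dynamics is smooth.

**Theorem 2.** *Fix $N$, $m$ and a compact interval $I$ of admissible $\phi$. For sufficiently small $T>0$, Eqs. (1)–(3) have a smooth curve of stationary states, parametrized by $\phi\in I$, whose fields and current tend uniformly to those of Theorem 1. If $V'>0$ on $I$, these states are linearly stable at fixed voltage. If $V'<0$ on $I$, each has a real positive growth rate. At the ends of a plateau the hypothesis refers to both one-sided derivatives.*

*Proof.* Let $\mu(x)$ be the inverse of $\mathcal N$. Equation (3) has three properties as $\theta\to0$.

- For $x$ in a compact subset of $(X_p,X_{p+1})$, $\mu(x)=E_p+O(\theta)$, and $\mathcal N'(\mu(x))$ is of exact order $1/\theta$.
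- At a fixed distance from the levels, $\mathcal N'\to0$.
- For $x$ in a compact subset of $(0,X_{q+1})$ and $\phi\ge E_*+\delta$ with $\delta>0$, the function $\mathcal N(\mu(x)-\phi)$ and its first derivatives tend to zero.

For the third, note that $\mu\le E_*+O(\theta)$. Both $\mathcal N(\mu-\phi)$ and $\theta\mathcal N'(\mu-\phi)$ are $O(e^{(\mu-\phi)/\theta})$, whereas level $q$ alone gives $\theta\mathcal N'(\mu)\ge ce^{(\mu-E_*)/\theta}$ with $c>0$. The derivative with respect to $x$ is thus $O(e^{-\delta/\theta})$.

*Existence.* Write the stationary equations for $i<m$ as $\phi_i=\mu(x_{i+1})-\eta_i$, where $\eta_i=\mu(x_i-J/v(\phi_i))$. Consider the terms $\eta_i$ for $i<m$, $\mu(x_{i+1})$ for $i\le m-2$, and $y_i$ for $i\ge m$. As functions of $J$ and the fields, they tend to zero together with their first derivatives in a fixed neighborhood of the $T=0$ solution.

If these terms are given fixed small values, the equations can be solved in succession. The drops with $i\le m-2$ are explicit. Next,

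$$\phi_{m-1}=\psi_\theta(\phi+\eta_{m-1})-\eta_{m-1},$$

where $\psi_\theta$ solves Eq. (4) at finite temperature. Barrier $m$ then gives $J$, and the later drops follow from the simple roots of Eq. (8).

We have $0<\psi_\theta'<1$, and $\psi_\theta\to\psi$ uniformly. The result is therefore uniformly Lipschitz in the fixed values, and it tends to the $T=0$ solution as these values and $\theta$ vanish. Restoring their dependence on the unknowns gives a contraction of a small ball. Its fixed point is the required state and depends smoothly on $\phi$.

*Linearization.* A perturbation $(\delta\phi_i,\delta J)=(u_i,j)\,e^{zt/\kappa}$ obeys $\sum_iu_i=0$ and

$$
(z+\sigma_i)u_i+a_i(u_i-u_{i-1})+b_i(u_i-u_{i+1})=j. \tag{10}
$$

With $v_i=v(\phi_i)$ and $g_i=\mathcal N'(\mu_{i+1}-\phi_i)$, the coefficients are

$$
\sigma_i=\frac{Jv'(\phi_i)}{v_i}+v_ig_i,\qquad a_i=\kappa v_i,\qquad b_i=\frac{\kappa v_ig_i}{\mathcal N'(\mu_{i+1})},
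$$

except that $a_0=b_N=0$.

As $\theta\to0$, $\sigma_i\to+\infty$ for $i<m$ and $\sigma_m\to v'Q$, while for $i>m$ we recover the positive $\sigma_i$ of Eq. (9). The $b_i$ are bounded for $i\le m-2$ and tend to zero for $i\ge m$. Finally,

$$
\beta_\theta\equiv\frac{b_{m-1}}{\sigma_{m-1}+b_{m-1}}=\frac{\kappa}{\kappa+\mathcal N'(\mu_m)}+o(1),
$$

which tends to 0 inside a ramp and to 1 inside a plateau.

We adapt the argument of Lemma 3 of Ref. [5]. Suppose that every $i$ satisfies

$$
|z+\sigma_i+a_i+b_i|>|\sigma_i|+a_i+b_i. \tag{11}
$$

The matrix in Eq. (10) is then strictly diagonally dominant, so a nonzero solution has $j\ne0$. The numbers $w_i=1-zu_i/j$ satisfy Eq. (10) with right side $\sigma_i$. The row with the largest $|w_i|$ gives $\max|w_i|<1$, so $\mathrm{Re}(zu_i/j)>0$ for all $i$. Thus, under (11), no sum of the $u_i$ with positive weights can vanish.

*Stability.* Let $V'>0$ on $I$. Suppose that modes with $\mathrm{Re}\,z\ge0$ exist along a sequence $\theta\to0$, and normalize them by $\max|u_i|=1$. If $z\ne0$, inequality (11) holds for every $i\ne m$, so it must fail for $i=m$. This bounds $z$, and row $m$ then bounds $j$.

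Pass to a subsequence on which $\phi,z,u,j$ converge and $\beta_\theta\to\beta$. Rows $i\le m-2$ give $u_i=0$. Row $m-1$, divided by $\sigma_{m-1}+b_{m-1}$, gives $u_{m-1}=\beta u_m$. What remains is

$$
\begin{gathered}
(z+W')u_m=j,\qquad (z+\sigma_i+a_i)u_i=j+a_iu_{i-1}\quad(i>m),\\
(1+\beta)u_m+\sum_{i>m}u_i=0,
\end{gathered} \tag{12}
$$

with $W'$ as in Eq. (9). At the end of a plateau $\beta$ may lie anywhere in $[0,1]$, but $V'$ is affine in $\beta$ and remains positive. Since $u_m=0$ would imply $u=0$, we rescale to $u_m=1$. There are three cases.

- If $z=0$, then $u_i=\phi_i'$, and the sum in Eq. (12) equals $eV'>0$.
- If $z\neq0$ and $W'>0$, the shortened chain (12) satisfies (11), so the sum cannot vanish.
- If $W'\le0$, put $d_i=1-u_i$. Then $d_m=0$ and $(z+\sigma_i+a_i)d_i=\sigma_i-W'+a_id_{i-1}$. Since $\sigma_i-W'>0$, induction shows that $|d_i|$ is at most its value at $z=0$, which is $1-\phi_i'$. The real part of the sum is therefore at least $eV'>0$.

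Each case contradicts Eq. (12).

*Instability.* Let $V'<0$ on $I$, and take $z\ge0$ real. Deleting row and column $m$ from Eq. (10) leaves a matrix with nonpositive off-diagonal elements and positive row sums, whose inverse is nonnegative. If we set $u_m=1$ and eliminate the other $u_i$, row $m$ therefore contains $j$ with a coefficient of at least 1. So Eq. (10) has a unique solution $u(z)$, which is continuous, and $\sum_iu_i\to N+1$ as $z\to\infty$.

At $z=0$, the limit taken above, now without the bias constraint, shows that $\sum_iu_i$ accumulates only at values of $eV'<0$. For small $\theta$ the sum thus vanishes at some $z>0$. ∎

We call a maximal arc on which $W$ increases a *branch*. Equation (9) gives $V'>0$ there, so every admissible branch is stable.

An arc with $W'<0$ is a stable region of negative differential conductance if $V'>0$. In a long high field domain it is unstable instead. Indeed, $\phi_i$ in Eq. (8) increases with $\phi_{i-1}$, so the drops converge monotonically to the root $\phi_H\in(\phi_v,\phi_r)$ of $v(\phi_H)x_D=J$. Then $\phi_i'\to W'/[v'(\phi_H)x_D]<0$, and $V'<0$ for large $N-m$.

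The teeth of the I–V curve are thus the maxima of the single function $W$. A cyclotron peak of $v$ on an admissible ramp produces a tooth whenever $-Qv'>\kappa v$ somewhere on its falling side. This requires no change of the highest occupied level and can also occur in the quantum limit.

There is a second kind of tooth, which needs no such peak. From now on let $v$ be independent of $B$ and have a single valley. Precisely, let $r=1/v$ satisfy $r''\ge0$ on $(0,\phi_c)$, and $r''<0<r'$ on $(\phi_c,\phi_v)$.

**Theorem 3.** *An admissible $\phi>\phi_c$ is a local maximum of $W$ if and only if $\phi=s_p$ for some $p\ge1$ and*

$$
0<-X_p\,v'(s_p)<\kappa\,v(s_p). \tag{13}
$$

*Each such maximum ends an extra stable branch, distinct from the ordinary branch at $\phi\ge\phi_v$. If $s_1\ge\phi_c$, there is no branch below $\phi_c$.*

*Proof.* For $\phi>\phi_v$, $W$ increases. Inside a plateau $W=X_pv$, which has no maximum in $(\phi_c,\phi_r)$. Inside a ramp $Wr$ is linear, so a critical point in $(\phi_c,\phi_v)$ has $W''=-Wr''/r>0$. At the right end of a plateau $W'$ jumps upward.

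Only the points $s_p$ remain. There $W'$ jumps from $X_pv'+\kappa v$ to $X_pv'$, which gives (13). Equality on the left of (13) means $s_p=\phi_v$, and $W$ increases afterward. Equality on the right means that $W$ decreases beforehand, because $W''>0$.

For $0<\phi\le\phi_c\le s_1$, condition (7b) gives $r(0)<r\,x_D/Q$. Convexity then yields $r'\ge[r-r(0)]/\phi>\kappa r/Q$, that is, $W'<0$. ∎

The mechanism is simple. Just below the valley the wall barrier has $v'<0$, but its current still rises with $\phi$ because charge accumulates in front of it. When a level fills, the accumulation stops and the current falls.

For spin-degenerate levels, $s_p=s$ means $\Omega=(x_D+\kappa s)/[p+\kappa(p-1)]$. On $(\phi_c,\phi_v)$, condition (13) becomes

$$
H_p(s)\equiv\frac{\kappa\,r(s)}{r'(s)}-\frac{p\,(x_D+\kappa s)}{p+\kappa(p-1)}>0.
$$

Since $(r/r')'=1-rr''/r'^2>1$, $H_p$ increases strictly, and it diverges at $\phi_v$. Let $\alpha_p$ be its zero, or $\phi_c$ if there is none. Subject to admissibility of $s_p$, the $p$th tooth exists exactly in the window

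$$
\frac{h}{2e}\,\frac{N_D+\varepsilon\alpha_p/e^2l}{p+\kappa(p-1)}<B<\frac{h}{2e}\,\frac{N_D+\varepsilon\phi_v/e^2l}{p+\kappa(p-1)}. \tag{14}
$$

The upper edges are equally spaced in $1/B$ and rise linearly with the doping.

The first window is realized under weak conditions. Suppose that $x_D+\kappa\phi_r<\phi_v$, which ensures $E_*<\phi_v$, and that

$$
N_D>\frac{\varepsilon\phi_v}{e^2l}\,\frac{v(\phi_v)}{v(0)-v(\phi_v)}>0. \tag{15}
$$

This is the usual sufficient condition for static domains, Eq. (30) of Ref. [5], with the first peak at zero field. At the upper edge of the first window, the point $\phi=\phi_v$ has $\psi=0$. There (7a) and (7c) hold, and (7b) is precisely (15). These strict inequalities persist for nearby $B$ and $\phi$. Hence *every such superlattice has an interval of magnetic fields with an extra stable branch at each wall position.*

The number of extra branches has no upper bound. Consider

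$$
v(\phi)=\frac{v_0}{\phi^2+\Gamma^2}+\frac{v_0}{(\Delta-\phi)^2+\Gamma^2},\qquad \Gamma<\Delta/2, \tag{16}
$$

for which $\phi_v=\Delta/2$ and $v(\phi_r)\ge v(\Delta)=v(0)$. With $\xi=\phi/\phi_v-1$ and $A=1+4\Gamma^2/\Delta^2$, we have $r\propto\xi^2+A-4+4A/(A+\xi^2)$. The sign of $r''$ is that of $(A+\xi^2)^3+12A\xi^2-4A^2$. This increases with $\xi^2$ and changes sign once, so Theorem 3 applies.

Fix an integer $K\ge1$, choose $\Omega=\kappa\phi_v/(7K)$ and $x_D=\Omega/2$, and let $\kappa$ and $\Gamma$ tend to zero. For $|\xi|\le1/7$, the quantities $Q$, $\psi$ and $E_*$ are $O(\kappa)$. The whole interval becomes admissible:

- (7a) holds because $\kappa\psi=O(\kappa^2)$.
- (7b) holds because $W/x_D$ is bounded while $v(0)$ and $v(\psi)$ diverge.
- (7c) holds because $v(\phi)\ge v(\phi_v)$ and $\phi-\psi>\phi_v-\phi$.

For $p=6K+1,\dots,7K$, the ratio $s_p/\phi_v$ tends to $(p-\tfrac12)/(7K)\in(6/7,1)$, and $X_p\le\kappa\phi_v$. At these points

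$$
\phi_v\frac{r'}{r}\to\frac{4|\xi|}{1-\xi^2}+\frac{2|\xi|}{1+\xi^2}<0.87,
$$

so (13) holds. There are therefore at least $K+1$ stable branches per period.

Theorems 1–3 also cover Zeeman splitting when spin relaxation is fast. The levels are then $0,E_Z,\Omega,\Omega+E_Z,\dots$, and $X_p=p\Omega/2$. For $p=1$, condition (13) depends on $B$ only through $X_1$. The first spin-resolved window thus lies at exactly twice the fields of the first window (14), for any $0<E_Z<\Omega$. Resolving it requires $k_BT\ll E_Z$.

As an illustration we take the period and doping of Ref. [4], $l=14$ nm and $N_D=1.5\times10^{11}$ cm$^{-2}$. With $m^*=0.067m_e$ and $\varepsilon=12.9\varepsilon_0$, these give $x_D=5.36$ meV and $\kappa=0.182$. In Eq. (16) we choose $\Gamma=8$ meV and $\Delta=120$ meV. Then $\phi_c\simeq33.6$ meV and $\alpha_1\simeq52.4$ meV, and the first window is $14.9<\Omega<16.3$ meV, or 8.6–9.4 T.

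Throughout this window all drops from 31 to 61 meV are admissible. One has $E_*=\Omega$, $\psi<9$ meV and $\phi-\psi>\phi_v-\phi$. Moreover $W/v_0<0.019$ meV$^{-1}$, while the bound in (7b), divided by $v_0$, exceeds $0.036$ meV$^{-1}$. The window lies inside the range found numerically in Ref. [4]. The second window ends at 4.3 T, and the first spin-resolved one is 17.2–18.8 T.

These numbers are not a fit. Reference [4] includes a broadened density of states and contact electrostatics, which we omit, as we omit exchange. The temperature threshold in Theorem 2 may depend on $N$, and we have not classified walls with several intermediate barriers that lack backward tunneling.

The teeth of Theorem 3 are also shallow. Concavity of $r$ and (13) limit the fall of the current on a spin-degenerate plateau to a factor $1+\kappa/p$, and in the example it is about 1% in the middle of the window. They complement the cyclotron resonances of Ref. [3] and can be distinguished from them: they are cusps, they occur at integer filling of the wall, and their windows move with the doping according to Eq. (14).

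In summary, for sharp Landau levels the current of a domain state is the tunneling rate times an explicit ramp-and-plateau wall charge, and the sign of $dV/d\phi$ decides its low temperature stability. Incompressibility of the wall is enough to create extra stable branches. They occur in a sequence of explicit field windows, including spin-resolved ones, and their number per period can be arbitrarily large.

---

[1] H. T. Grahn, R. J. Haug, W. Müller, and K. Ploog, Phys. Rev. Lett. **67**, 1618 (1991).

[2] A. Wacker, Phys. Rep. **357**, 1 (2002); L. L. Bonilla and H. T. Grahn, Rep. Prog. Phys. **68**, 577 (2005).

[3] T. Schmidt, A. G. M. Jansen, R. J. Haug, K. von Klitzing, and K. Eberl, Phys. Rev. Lett. **81**, 3928 (1998).

[4] R. Aguado and G. Platero, arXiv:cond-mat/9803039 (1998).

[5] A. Wacker, M. Moscoso, M. Kindelan, and L. L. Bonilla, Phys. Rev. B **55**, 2466 (1997), arXiv:cond-mat/9707245.

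[6] A. Carpio, L. L. Bonilla, A. Wacker, and E. Schöll, Phys. Rev. E **61**, 4866 (2000).

[7] T. P. Smith *et al.*, Phys. Rev. B **32**, 2696 (1985); S. Luryi, Appl. Phys. Lett. **52**, 501 (1988).

[8] A. Zaslavsky, D. C. Tsui, M. Santos, and M. Shayegan, Phys. Rev. B **40**, 9829 (1989).

[9] D. Sánchez, A. H. MacDonald, and G. Platero, Phys. Rev. B **65**, 035301 (2002).

[10] L. L. Bonilla, R. Escobedo, and G. Dell'Acqua, Phys. Rev. B **73**, 115341 (2006), arXiv:cond-mat/0603131.
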